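# Wetting in the confined magnetic Eden model: exact interface shapes in wide strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convex–concave transition of magnetic Eden clusters grown between two walls, so far known from simulations, is studied rigorously. Macroscopic wetting is proved at every temperature above an explicit surface field. At high temperature the wet phase of infinitely wide strips has a sharp threshold in $H/T$, and its interface is a wedge obeying a Young-type law. As $T\to\infty$ the vertex of the wedge is uniformly distributed across the strip, so the mean profile is exactly a parabola. The change of sign of the curvature is also proved.

## 1 Introduction

Irreversible growth produces rough interfaces whose large-scale properties have been studied for decades, the Eden model being the standard example [1]. A wall can change the shape of such an interface, much as it changes the meniscus of a liquid. Equilibrium wetting is described by comparing surface free energies [2]. No such comparison is available for a growing system, and non-equilibrium wetting has been explored model by model [3].

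The magnetic Eden model (MEM) of Ausloos, Vandewalle and Cloots gives each deposited particle a frozen Ising spin [4]. Candia and Albano confined it between two walls carrying a field $H$ [5]. In simulations of widths $32$ and $64$ they found a nearly parabolic mean interface, whose curvature changes sign at a field $H_w(T)$, and they identified this change as a wetting transition. Later work on competing walls and thin films reaches infinite width by numerical extrapolation [6,7].

Several related mechanisms are known. An attractive wall can pin an optimal path [8]. A fast defect line produces a wedge in a growing surface [9], and a pyramid in the limit shape of first-passage percolation with independent weights [10]. In the solvable open exclusion process, a uniformly distributed shock gives a linear mean density [11]. These results do not cover the MEM, whose rates depend on the spins and are not monotone in the cluster.

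The aim of this work is to put the transition of [5] on a rigorous footing and to determine the wet phase in wide strips. We prove the following.

- With the width $L$ sent to infinity first, wetting at high temperature sets in at a sharp value $h_c$ of $H/T$. Above it the interface is a wedge of known slope, up to errors of order $L/T$ (Theorem 1).
- At infinite temperature the mean profile is strictly convex for $H/T=0$ and every width (Theorem 2). For $H/T>h_c$ it converges to an explicit parabola (Theorem 3). Hence the curvature changes sign at a field of order $T$.
- At every temperature, wetting is macroscopic when $H\ge5+T\ln8$ (Theorem 4).

The analysis does not give the whole critical line. We prove $0\le h_c\le\operatorname{arcosh}4$, but not that $h_c$ is strictly positive. Also, convexity and the sign change are proved for the profile with which the front reaches the end of the sample. The parabola is proved both for that profile and for the one measured in [5].

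## 2 The model and the first-passage method

The sample consists of the sites $x=(x_1,x_2)$ with $0\le x_1\le M$ and $1\le x_2\le L$, where $L\ge3$ and $M\le\infty$. Column $0$ is a seed of up spins, and rows $1$ and $L$ are the walls. We set the coupling to one and write $\beta=1/T$ and $h=H/T\ge0$.

A perimeter site $x$ receives the spin $S=\pm1$ at rate
$$\tfrac12\exp[S(\beta m_x+h_x)].\tag{1}$$
Here $m_x$ is the sum of the neighboring spins, and $h_x$ equals $h$ on the walls and $0$ elsewhere. The sequence of depositions is exactly that of [5]. The total rate at $x$ is $\cosh(\beta m_x+h_x)\ge1$. The case $\beta=0$ represents $T\to\infty$ along $H=hT$.

Let $X_j$ be the abscissa of the outermost occupied site in row $j$. The outermost perimeter site is at $I_j=\max(X_j+1,X_{j\pm1})$, and the relative profile of [5] is $IR_j=I_j-L^{-1}\sum_kI_k$. Stationary probabilities and averages $\langle\cdot\rangle$ are taken per deposited spin. That is, we take $M=\infty$, observe the interface just after $(n,k)$ is filled, average over $k$, and let $n\to\infty$.

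For finite $M$, let $\Theta_M(j)$ be the time at which $(M,j)$ is filled. The *exit profile*
$$p_j=\lim_{M\to\infty}\mathbb E\Big[L^{-1}\sum_k\Theta_M(k)-\Theta_M(j)\Big]$$
is the mean lead of row $j$, in units of time. As in [5], a profile is called convex when it bulges forward in the middle.

**Lemma 1.** *For fixed $L$ these limits exist, the differences $\Theta_M(j)-\Theta_M(k)$ converge in law, and $\langle IR_j\rangle$ and $p_j$ are continuous in $(\beta,h)\in[0,\infty)^2$. For bounded $(\beta,h)$, the second moments of these differences and of $X_j-n$ are bounded by a power of $L$, uniformly in $M$ and $n$.*

*Proof.* A column that has been entered and is not full gains a site at rate at least one. The first empty column is entered at rate at most $CL$. If $X_j-n\ge r$, the front has advanced $r$ columns while column $n$ was filling. If $n-X_j>r$, it has done so while column $n-r$ was filling. These observations give the moment bounds.

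Call a column a renewal if it is filled with up spins before the next one is entered. Beyond a renewal the growth is a fresh copy of the process. The rates (1) are bounded above and below. Hence, whichever earlier columns are renewals, the next one is a renewal with probability at least some $q(L)>0$.

The distance back to the last renewal therefore converges in total variation at rate $(1-q)^n$. It determines the conditional law of all the observables above, so their means converge uniformly for bounded $(\beta,h)$. For fixed $n$ or $M$ the means are continuous, by continuity of the rates and the moment bounds. ∎

The renewals also show that the growth speed $V_L$ exists almost surely.

We now express the growth through optimal paths, following Richardson's treatment of the Eden model [12]. Give each site an independent exponential variable $\omega_x$ of mean one. Fill $x$ when the integral of its total rate reaches $\omega_x$, and draw its spin with the odds (1).

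Let $w_x$ be the time that $x$ spends on the perimeter. Its filling time obeys $t(x)=w_x+\min_{y\sim x}t(y)$. Thus $t(x)$ is the least sum of $w$ along a path from the seed to $x$, and a minimizing path is called a geodesic. The $w_x$ are dependent, but $\ln\cosh$ is 1-Lipschitz, so
$$e^{-4\beta}\tau_x\le w_x\le e^{4\beta}\tau_x,\qquad \tau_x=\omega_x/\cosh h_x.\tag{2}$$
The *cost* of a path is the sum of the independent variables $\tau_x$ over its sites, the first excepted.

Two standard tools will be used. The first is path counting. For a self-avoiding path of $k$ steps, let $\Delta$ be its horizontal displacement and $\Omega$ the sum of $\omega$ over its interior sites. Markov's inequality gives
$$\mathbb P(5.5\,\Omega\le\Delta\ln4+k/50)\le4^\Delta e^{k/50}\,6.5^{1-k}.$$
The sum of $4^\Delta$ over all $k$-step paths ending at a given site is at most $6.25^k$, and $6.25\,e^{1/50}<6.5$. So, with probability at least $1-Ce^{-ck_0}$, all such paths with $k\ge k_0$ satisfy
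$$4\Omega\ge\Delta+k/70.\tag{3}$$

The second tool is Gaussian concentration. A $\Lambda$-Lipschitz function of independent standard Gaussians has variance at most $\Lambda^2$, and deviates from its mean by more than $u$ with probability at most $2e^{-u^2/2\Lambda^2}$ [13].

Write $\omega_x$ as half the sum of two squared Gaussians. The square root of the cost of a self-avoiding path is then $2^{-1/2}$-Lipschitz, and so is any infimum of such square roots. Hence the least cost $Z$ in any fixed family of self-avoiding paths satisfies
$$\mathbb P\big(|\sqrt Z-\sqrt{\mathbb EZ}|>u+1\big)\le2e^{-u^2}.\tag{4}$$

## 3 Results and discussion

We begin with the two quantities that replace the surface free energies.

In the plane without walls, mean least costs are subadditive. They define a norm $\|z\|$ with the symmetries of the lattice, whose unit ball is the Eden limit shape. The mean least cost of a displacement $z$ is at least $\|z\|$. Put $\mu=\|(1,0)\|$. By (3), $\mu>1/4$, and by symmetry $\|z\|\ge\mu\max(|z_1|,|z_2|)$.

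Likewise, in the half-plane with one wall, let $\nu(h)$ be the limiting mean cost per unit length between wall sites. The mean least cost over a distance $k$ is at least $\nu k$.

Each mean least cost is approached by paths confined to a large ball. Chaining such paths far from the wall gives $\nu\le\mu$, with equality at $h=0$. Following the wall row gives $\nu\le1/\cosh h$. Moreover $\nu$ is concave and nondecreasing in $1/\cosh h$, because least costs are minima of increasing affine functions of this variable. Consequently there is a threshold
$$h_c=\max\{h:\nu(h)=\mu\}\le\operatorname{arcosh}4,\tag{5}$$
beyond which $\nu$ decreases strictly and continuously. Define
$$\sigma(h)=\inf_{a\ge0}\big[\|(a,1)\|-\nu a\big],\qquad s(h)=\sigma(h)/\nu(h).\tag{6}$$
Then $\|z\|\ge\nu|z_1|+\sigma|z_2|$ for all $z$. For $h>h_c$ the infimum is attained, $\sigma\ge\mu-\nu>0$, and $s(h)>s(0)$. Equation (6) will play the role of Young's law.

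Above the threshold, optimal paths stay near the wall. Let $e_\ell(k)$ be the mean least cost from $(0,1)$ to $(k,1)$ through the *thin rectangle* $[1,k]\times[1,\ell]$. Chaining confined paths gives, for each $\varepsilon>0$,
$$e_\ell(k)\le(\nu+\varepsilon)k+C_\varepsilon\qquad(\ell\ge C_\varepsilon).\tag{7}$$
An *excursion* is a path between two sites of one wall whose other sites are off the walls. It is *high* if it leaves the first $\ell$ rows counted from that wall. A pair of wall sites is *bad* if some high excursion joins them at no greater cost than the best path in the thin rectangle between them.

**Lemma 2.** *Let $h>h_c$ and let $\ell$ be large. A pair at distance $k$ is bad with probability at most $Ce^{-c\max(k,\ell)}$, and*
$$e_\ell(k)\le\nu k+2\ell+Cke^{-c\ell}.\tag{8}$$

*Proof.* Split a high excursion from $x$ to $y$ at a site $z$ of row $\ell+1$. Put
$$d_z=\|z-x\|+\|y-z\|\ge\mu\max(k,2\ell).$$
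The mean least costs of the two pieces add up to at least $d_z-2$. By (7), $e_\ell(k)\le(1-\delta)d_z$ for a fixed $\delta>0$. By (4), the probability that an excursion through $z$ makes the pair bad is at most $Ce^{-cd_z}$. Summing over $z$ proves the first claim.

Let $g(k)$ be the mean least cost of crossing from column $0$ to column $k$ in the first $\ell$ rows. It is superadditive, and $e_\ell(k)\le g(k)+2\ell$.

Take an optimal half-plane path from $(0,1)$ to $(k,1)$. Keep the part from its last wall visit at abscissa $\le0$ to its next wall visit at abscissa $\ge k$. Each high excursion in this part joins a bad pair, and we replace it by the wall segment between its ends. By the first claim and the Cauchy–Schwarz inequality, the added mean cost is at most $Cke^{-c\ell}$. Hence $\lim g(k)/k\le\nu+Ce^{-c\ell}$, and superadditivity gives (8). ∎

From now on $N=\lfloor L^{3/2}\rfloor$ and $\ell=\lfloor L^{1/10}\rfloor$. The *window* around a column $n$, far from the seed, consists of the columns within distance $W$ of it. Given a constant $K$, we take $W=2N$ if $h>h_c$ and $W=KL$ otherwise.

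**Lemma 3.** *There is an event $G_n$, depending only on $\omega$, whose complement has probability smaller than any inverse power of $L$. On $G_n$ the following hold uniformly in the window.*

*(i) A path from $x$ to $y$ costs at least $\nu|y_1-x_1|+\sigma|y_2-x_2|-o(L)$. If it avoids the walls, it costs at least $\mu|y_1-x_1|-o(L)$.*

*(ii) Two sites of one wall at distance $k$ are joined in their thin rectangle at cost at most $\nu k+o(L)$. If $x_1\le y_1$ and $|y-x|\le KL$, then $x$ is joined to $y$, without passing column $y_1$, at cost at most $\|y-x\|+o(L)$.*

*(iii) Each site costs at most $\ell$ and each column at most $2L$. If $h>h_c$, there are no bad pairs.*

*Proof.* Only polynomially many least costs occur below, all with mean $O(L^{3/2})$. By (4) with $u=\ln L$, we may require each to be within $L^{4/5}$ of its mean. Part (iii) follows from exponential tail bounds and Lemma 2.

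For (ii) it suffices to bound the means. Along a wall use (7) or (8). For the second assertion, move both ends by $\varepsilon L$ away from the walls and from column $y_1$. Approximate the segment between them by a chain of translates of one lattice vector $z$, taken from a fixed finite set. Choose this set so that each translate can be crossed inside a ball of fixed radius at mean cost at most $(1+\varepsilon)\|z\|$. The remaining gaps have mean cost $O(\varepsilon L)$, and $\varepsilon$ is arbitrary.

For (i), suppose the path crosses $r$ times between the walls. Cut it into at most $2r+3$ pieces of two kinds. A piece of the first kind has no interior wall site. A piece of the second kind joins two sites of one wall and avoids the other wall.

For a piece of displacement $z$, the mean least cost is at least $\|z\|-1$ or $\nu|z_1|$, respectively. The total cost is therefore at least
$$\nu|y_1-x_1|+\sigma\max\{|y_2-x_2|,\,r(L-1)\}-(2r+3)(L^{4/5}+1).$$
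If $h>h_c$, then $\sigma>0$ and this proves the claim for every $r$. If $W=KL$, only bounded $r$ need be considered, since each crossing costs at least $\mu L/2$. A path avoiding the walls is a single piece of the first kind. ∎

We can now describe individual interfaces. In the next theorem the temperature is finite and stays fixed as $L\to\infty$.

**Theorem 1.** *Fix $h$ and let $H=hT$.*

*(a) For every $T$, all limit points of $\nu(h)V_L$ as $L\to\infty$ lie in $[e^{-4/T},e^{4/T}]$.*

*(b) Let $h>h_c$. There are $C$ and $T_0$, depending only on $h$, such that for $T\ge T_0$ the following has stationary probability tending to one: for some $\kappa\in[0,1]$ and some $I^*$,*
$$\max_j\big|I_j-I^*-s(h)\,|j-\kappa L|\big|\le(C/T+o(1))L.\tag{9}$$

*(c) Let $h\le h_c$ and $\varepsilon>0$. For $T\ge T_0(h,\varepsilon)$, the width $\max_jI_j-\min_jI_j$ is at most $(s(0)+\varepsilon)L$ with stationary probability tending to one.*

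*Proof.* (a) The least costs of crossing successive blocks of $L$ columns are independent, with mean at least $\nu L-o(L)$ by Lemma 3(i). Chaining thin rectangles gives the opposite bound. Apply the law of large numbers and (2).

(b) Let $a$ attain the infimum in (6), and put
$$K_1=\frac{20}{\mu-\nu},\qquad K_2=s+1,$$
$$m'=n-\lceil(K_2+a+1)L\rceil,\qquad m=m'-\lceil K_1L\rceil.$$
Take $\beta$ so small that $e^{4\beta}\le2$ and $e^{-4\beta}\mu-e^{4\beta}\nu\ge(\mu-\nu)/2$. We work on $G_n$, with $K=a+2$, in any sample with $M\ge n$.

Before it first reaches column $m'$, a geodesic crosses the block between columns $m$ and $m'$. This crossing must touch a wall. Otherwise it would take time at least $e^{-4\beta}\mu K_1L-o(L)$. The route along column $m$, a wall and column $m'$ takes at most $8L+e^{4\beta}\nu K_1L+o(L)$, which is less.

Consider the paths from the seed that stay in columns $\le m'$ and end at a site $x$ of wall $1$ in this block. Let $A$ be the minimum over these paths of $\sum w-\nu x_1$. Define $B$ likewise for wall $L$. We claim that
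$$t(i,j)=\nu i+\min\{A+\sigma j,\;B+\sigma(L-j)\}+O(\beta L)+o(L)\tag{10}$$
for sites of the sample with $|i-n|\le K_2L$. If $\beta=0$, the claim extends up to $i=n+N$.

For the lower bound, apply Lemma 3(i) and (2) to the part of the geodesic after its wall visit in the block. This part cannot leave the window, since that alone would cost $2\nu N-O(L)$.

For the upper bound, follow the path defining $A$, continue along the wall to $(i-\lfloor aj\rfloor,1)$, and then go to $(i,j)$. Lemma 3(ii) applies, and $j\|(a,1)\|=\nu aj+\sigma j$. The other wall is treated in the same way. This proves (10).

The minimum in (10) equals a constant minus $\sigma|j-\kappa L|$, for some $\kappa\in[0,1]$. At time $t(n,k)$, row $j$ therefore changes from filled to empty at
$$i=n+s\big(|j-\kappa L|-|k-\kappa L|\big)+O(\beta L)+o(L).$$
For small $\beta$, column $n+\lfloor K_2L\rfloor$ is then still empty, and so is everything beyond it. This proves (9).

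(c) Here $\nu=\mu$. Choose $a$ with $\|(a,1)\|-\mu a\le\sigma(0)+\varepsilon\mu/2$. Put $K_2=s(0)+\varepsilon+1$ and $m=n-\lceil(a+K_2)L\rceil$, and take $K$ large. Let $x$ be the first site filled in column $m$.

For $|i-n|\le K_2L$, Lemma 3(i) and (ii) give
$$0\le t(i,j)-t(x)-\mu(i-m)\le(\sigma(0)+\varepsilon\mu/2)L,$$
up to errors $O(\beta L)+o(L)$. Converting times into positions as in (b) proves the claim. ∎

Thus, as $T\to\infty$, the speed of the infinitely wide strip is independent of the field up to $h_c$ and increases strictly beyond it. The residual slope $s(0)$ vanishes exactly when the Eden shape has no corner on the axis. Absence of corners has recently been proved for the bond version of the Eden model [14]. We do not assume it for the site version.

We turn to averaged profiles. Candia and Albano attribute the convex shape to the missing neighbors at the walls. The next result makes this effect exact. Its proof adapts the path-crossing argument of Alm and Wierman [15] to a shift of both walls.

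**Theorem 2.** *For $\beta=h=0$ and every $L\ge3$,*
$$p_{j-1}-2p_j+p_{j+1}<0\qquad(2\le j\le L-1).$$

*Proof.* Place the variables $\omega$ on rows $1,\dots,L+1$. Let $\Theta$ and $\Theta'$ be the exit times for rows $1,\dots,L$ and for rows $2,\dots,L+1$, respectively. We claim that
$$\Theta(j)+\Theta'(j+1)\le\Theta(j+1)+\Theta'(j).\tag{11}$$

Trace backwards the geodesics $\gamma$ and $\gamma'$ for the two terms on the right. Stop $\gamma$ when it reaches row $1$ or the seed, and stop $\gamma'$ when it reaches row $L+1$ or the seed. If both stop at the seed, each lies in both strips and (11) follows.

Otherwise the ends of the stopped paths alternate around the boundary of $[0,M]\times[1,L+1]$, so the stopped paths share a site $z$. Following $\gamma'$ to $z$ and then $\gamma$ gives a path admissible for $\Theta(j)$. Following $\gamma$ to $z$ and then $\gamma'$ gives one admissible for $\Theta'(j+1)$. The total cost is unchanged, which proves (11).

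Put $f(j)=\mathbb E\Theta(j)$. By translation, $\mathbb E\Theta'(j)=f(j-1)$. Hence (11) gives $2f(j)\le f(j+1)+f(j-1)$.

For strictness, consider the following event, whose probability is positive and independent of $M\ge3$:

- column $M-2$ and the sites $(M-1,1)$, $(M-1,j+1)$, $(M,1),\dots,(M,j)$ have total cost at most $1/4$;
- the site $(M,j+1)$ has a cost $u\in[1,2]$;
- every other site of the last two columns costs at least $3$.

Let $t$ and $t'$ be the first arrival times at column $M-2$ in the two strips. On this event
$$\Theta(j)\le t+\tfrac14,\qquad\Theta'(j+1)\le t'+\tfrac14+u,$$
$$\Theta(j+1)\ge t+u,\qquad\Theta'(j)\ge t'+u.$$
The two sides of (11) then differ by at least $1/2$, so the inequality remains strict as $M\to\infty$. ∎

In the wet phase, individual interfaces are wedges, and their average depends on the law of the vertex $\kappa$.

**Theorem 3.** *Let $\beta=0$ and $h>h_c$. As $L\to\infty$, the vertex $\kappa$ becomes uniform on $[0,1]$. Uniformly in $j$,*
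$$\frac{\langle IR_j\rangle}{L}=s(h)\Big[\Big(\frac jL-\frac12\Big)^2-\frac1{12}\Big]+o(1).\tag{12}$$
*The same formula holds for $p_j/L$, with $\sigma(h)$ in place of $s(h)$.*

*Proof.* At $\beta=0$ we have $w=\tau$, so $A$ and $B$ do not depend on $M$. Put $D_n=\Theta_n(1)-\Theta_n(L)$. By (10), on $G_n$,
$$D_n=\sigma L(1-2\kappa)+o(L),\qquad D_{n+N}=D_n+o(L).\tag{13}$$
Let $n\to\infty$, using Lemma 1, and then $L\to\infty$ along a subsequence. The law of $D_n/L$ tends to a law $\pi$ on $[-\sigma,\sigma]$. We show that $\pi$ is uniform by comparing $D_n$ with a reflected random walk.

Let $\xi$ be the least cost from $(n,1)$ to $(n+N,1)$ in their thin rectangle, and let $\xi'$ be its counterpart on wall $L$. They have the same law, and $\xi,\xi',D_n$ are independent. Clearly
$$\Theta_{n+N}(1)\le\Theta_n(1)+\xi,\qquad\Theta_{n+N}(L)\le\Theta_n(L)+\xi'.\tag{14}$$

Fix a small $\varepsilon>0$. Suppose that $G_n$ holds and $D_n\ge-(\sigma-\varepsilon)L$. In the sample of length $n+N$, the geodesic to $(n+N,L)$ touches a wall at a site $x$ of the block used to prove (10). If it visited wall $1$ at or after $x$, Lemma 3(i) and (10) would give
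$$\begin{aligned}\Theta_{n+N}(L)&\ge\nu(n+N)+\min(A,B+\sigma L)+\sigma L-o(L)\\&=\Theta_n(1)+\nu N+\sigma L-o(L).\end{aligned}$$
Since $\xi'=\nu N+o(L)$, this contradicts (14).

So $x$ lies on wall $L$. There are no bad pairs, so after $x$ the geodesic stays in the $\ell$ rows next to that wall. Cut it at its first and last visits to column $n$, and connect each piece vertically to the wall at cost at most $\ell^2$. This gives
$$\Theta_{n+N}(L)\ge\Theta_n(L)+\xi'-2\ell^2.$$
Put $\zeta=\xi-\xi'$. By (14) and symmetry, on $G_n$,
$$\begin{aligned}D_{n+N}&\le D_n+\zeta+2\ell^2&&\text{if }D_n\ge-(\sigma-\varepsilon)L,\\D_{n+N}&\ge D_n+\zeta-2\ell^2&&\text{if }D_n\le(\sigma-\varepsilon)L.\end{aligned}\tag{15}$$

We have $\mathbb E\zeta=0$, and (4) gives $\mathbb E|\zeta|^3\le CN^{3/2}$. To bound the variance from below we condition on the total disorder, an idea used by Wehr and Aizenman [16].

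Let $U$ be the sum of the $N\ell$ variables $\omega$ in the thin rectangle. Since $\xi$ is homogeneous of degree one in these exponential variables, $\xi/U$ is independent of $U$. Hence
$$\operatorname{Var}\xi\ge\operatorname{Var}\mathbb E[\xi\mid U]=\frac{(\mathbb E\xi)^2}{N\ell}\ge\frac{\nu^2N}{\ell}.\tag{16}$$

Now let $\phi$ be smooth, with $\psi=\phi'$ compactly supported. Suppose that $\psi\ge0$ on $[\sigma-2\varepsilon,\infty)$ and $\psi\le0$ on $(-\infty,-\sigma+2\varepsilon]$. On $G_n$,
$$\phi(D_{n+N}/L)\le\phi\big((D_n+\zeta)/L\big)+C\ell^2/L.$$
When $|D_n|\le(\sigma-\varepsilon)L$, this follows from both lines of (15). Otherwise it follows from one line and the sign of $\psi$, using (13) and $\zeta=o(L)$.

Take expectations, expand to second order and let $n\to\infty$. With $D$ denoting the limit in law of $D_n$,
$$0\le\frac{\mathbb E\zeta^2}{2L^2}\,\mathbb E\phi''(D/L)+C\Big(\frac{N^{3/2}}{L^3}+\frac{\ell^2}{L}\Big).$$
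The last term is $O(L^{-3/4})$, whereas $\mathbb E\zeta^2/L^2\ge cL^{-3/5}$ by (16). Therefore
$$\int\psi'\,d\pi\ge0.\tag{17}$$

If $\psi$ is supported in $(-\sigma,\sigma)$, then (17) applies to both $\psi$ and $-\psi$. So $\pi$ has a constant density $\rho$ on that interval.

If instead $\psi\ge0$ is supported in $(0,\infty)$, then (17) reads
$$\rho\,\psi(\sigma)+\pi(\{\sigma\})\,\psi'(\sigma)\ge0.$$
Taking $\psi(\sigma)=1$ and $\psi'(\sigma)\to-\infty$ shows that there is no atom at $\sigma$. By symmetry there is none at $-\sigma$. Thus $\pi$ is uniform, and by (13) so is the limiting law of $\kappa$.

Finally, for uniform $\kappa$,
$$\mathbb E|x-\kappa|=(x-\tfrac12)^2+\tfrac14,$$
whose average over $x\in[0,1]$ is $1/3$. Averaging (9) and (10) gives both profiles. The complement of $G_n$ is negligible by the moment bounds of Lemma 1. ∎

Candia and Albano fitted $\langle IR_j\rangle$ by an even quartic in $j-j_c$, where $j_c=(L+1)/2$, and found the quartic term negligible. Equation (12) gives a reason for this in the wet phase at high temperature. The quadratic coefficient is $(s(h)+o(1))/L$ and the quartic coefficient is $o(L^{-3})$. The smooth meniscus is produced by averaging over a wandering vertex.

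The phase diagram can now be addressed. Let $b$ be the quadratic coefficient of the least-squares parabola through the $p_j$. Let $H_w(T,L)$ be the smallest field at which $b=0$.

**Corollary.** *Let $h>h_c$ and $L\ge L_0(h)$. There are $c_L>0$ and $T_0(L,h)$ such that, for $T\ge T_0$, one has $b<0$ for $0\le H\le c_LT$ and $b>0$ at $H=hT$. In particular $H_w$ exists, $c_LT<H_w<hT$, and*
$$\limsup_{L\to\infty}\ \limsup_{T\to\infty}\frac{H_w(T,L)}{T}\le h_c\le\operatorname{arcosh}4.$$

*Proof.* The sign of $b$ is that of the covariance, over $j$, of $p_j$ with $(j-j_c)^2$. At $\beta=h=0$, Theorem 2 and symmetry make $p_j$ strictly decreasing in $|j-j_c|$, so $b<0$. At $\beta=0$ and $h>h_c$, Theorem 3 gives $b>0$ for large $L$. Both signs persist for nearby $(\beta,h)$ by Lemma 1. ∎

Finally, the wet phase of wide strips extends to all temperatures.

**Theorem 4.** *Let $T>0$ and $H>2$ satisfy*
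$$\cosh\frac{H-2}{T}>4\cosh\frac3T,\tag{18}$$
*which holds whenever $H\ge5+T\ln8$. Then, with stationary probability tending to one as $L\to\infty$,*
$$\max(I_1,I_L)\ge I_j+L/500\qquad\text{for all }j\in[2L/5,3L/5].$$

*Proof.* Let $y$ be at distance at least $L/3$ from the walls and the seed. Let $x$ be the last wall or seed site on its geodesic. Each site strictly between $x$ and $y$ is filled before its successor, so it never has more than three occupied neighbors while it waits. Its waiting time is therefore at least $\omega/\cosh3\beta$. By (3), except with probability $Ce^{-cL}$,
$$t(y)-t(x)\ge\frac{y_1-x_1+L/210}{4\cosh3\beta}.\tag{19}$$

Consider the wall containing $x$, or either wall if $x$ is in the seed. At time $t(x)$ it has reached abscissa $x_1$. The site just ahead of its outermost occupied site has at most two occupied neighbors. That site therefore has rate at least $\cosh\beta(H-2)$.

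Put $i^*=y_1+\lceil L/420\rceil$. The wall reaches $i^*$ within a further time
$$\frac1{\cosh\beta(H-2)}\sum_{x_1<i\le i^*}\omega_{(i,\mathrm{wall})}.$$
By (18) and Chernoff's bound, except with probability $Ce^{-cL}$, this is smaller than the right side of (19) for both walls and all $x_1<i^*$. If $x_1\ge i^*$, the wall is already there.

Thus, when $y$ is filled, one wall is at least $L/420$ ahead of it. By Lemma 1, with probability tending to one the outermost sites lie within a fixed power of $L$ from column $n$. A union bound over these sites $y$ completes the proof. ∎

The constants in (18) are not sharp. The simulations of [5] give $H_w\approx1.67$ at $T=2$, well below this bound.

## 4 Conclusions

The wetting of confined magnetic Eden clusters survives the limit of infinite width at every temperature. At high temperature it occurs when growth along a wall outruns growth in the bulk, and the contact slope follows from the Eden shape through (6). At infinite temperature the mean exit profile is strictly convex at zero field. Above the threshold the vertex of the wedge is uniformly distributed, and the mean profile is the parabola (12).

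Three questions remain open: whether $h_c$ is strictly positive, whether the parabola holds when $L\to\infty$ at fixed finite temperature, and whether the speed is exactly independent of weak fields at such a temperature.
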